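\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\KG}{Ku\v{c}era--G\'{a}cs }

\title{Lower bounds on the redundancy in the \KG theorem\\ via a weighted count of ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the \KG theorem, each real can be recovered from some \ml random oracle. The computation has redundancy $g$ if $n+g(n)$ bits of the oracle suffice for $n$ bits of output. Barmpalias, Lewis-Pye and Teutsch proved that no random oracle computes a weakly 2-generic real with a nondecreasing computable redundancy $g$ such that $\sum_n 2^{-g(n)}=\infty$. We give a short and elementary proof of their theorem. The dynamic construction of a supermartingale, which is the core of the original argument, is replaced by a two-line inequality and an application of Chebyshev's bound. No Kolmogorov complexity is used, and the hypothesis that $g$ is nondecreasing turns out to be unnecessary. We also recover the effective versions of the theorem, including the existence of a $\Delta^0_2$ example.
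\end{abstract}

\section{Introduction}

Ku\v{c}era \cite{Kucera} and G\'{a}cs \cite{Gacs} showed that an arbitrary infinite binary sequence, or \emph{real}, can be coded into a \ml random one. The price of such a coding is its \emph{redundancy}: the number of oracle bits, in excess of $n$, which are read in order to decode the first $n$ bits. G\'{a}cs obtained redundancy $O(\sqrt{n}\log n)$, while Downey and Hirschfeldt \cite[Theorem 9.13.2]{DH} showed that constant redundancy is not always possible.

The exact threshold is given by the series $\sum_n 2^{-g(n)}$. For nondecreasing computable $g$, Barmpalias and Lewis-Pye \cite{BL18} proved that redundancy $g$ is always achievable if the series converges. Barmpalias, Lewis-Pye and Teutsch \cite{BLT} proved that it fails for a comeager class of reals if the series diverges. The first result has since received simpler proofs \cite{BS,Shen}. For the second we know of no proof other than the original one, and our purpose is to give a simpler one.

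\subsection{The results, in context}

A set of strings is \emph{dense} if it contains an extension of each string. A real is \emph{weakly 2-generic} if each dense $\Sigma^0_2$ set contains one of its prefixes.

\begin{thm}\label{main}
Let $X$ be weakly 2-generic. If $g:\Nat\to\Nat$ is computable and some \ml random real computes $X$ with redundancy $g$, then $\sum_n 2^{-g(n)}<\infty$. In particular, reals $X$ with this property exist and form a comeager class.
\end{thm}

Restricted to nondecreasing $g$, this is the main result of \cite{BLT} (Theorem 1.1 there). The proof is effective enough to give Theorems 1.2 and 1.3 of that paper as well, again without monotonicity. The degree-theoretic notions are recalled in Section \ref{effsec}.

\begin{thm}[Effective versions]\label{eff}
\leavevmode
\begin{enumerate}
\item[(a)] If $A$ is generalized non-low$_2$, for example if $A=\emptyset'$, then some $X\leq_T A$ has the property of Theorem \ref{main}.
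\item[(b)] If $A$ is array noncomputable and $g$ is computable with $\sum_n 2^{-g(n)}=\infty$, then some $X\leq_T A$ is not computed with redundancy $g$ by any \ml random real.
\end{enumerate}
\end{thm}

We keep the outline of \cite{BLT}, and three ingredients come from there. First, counting the oracle strings that produce a given output defines a supermartingale $M$ whose values at length $n$ are multiples of $2^{-g(n)}$; this refines a connection due to Zvonkin and Levin \cite{ZL}. Second, $M$ stays bounded along the path which always moves to the smaller value of $M$, choosing 0 in case of a tie. Third, if this path is not random then neither are the oracles producing it, because there are so few of them.

The difficult step in \cite{BLT} is to show that the path is not random. Since $M$ can only be approximated, that paper builds a second supermartingale stage by stage, reacting to each change in $M$ \cite[Lemma 2.4]{BLT}. Our observation is that no construction is needed, because \emph{the path has too few ones}. A 1 in position $n$ is never the result of a tie, so it costs $M$ at least $2^{-g(n)-1}$. Hence the sum of $2^{-g(n)}$ over the positions of the ones is finite, whereas for almost every real it is infinite. This condition does not mention $M$, so we can write down a \ml test for the oracles directly. The prefix-free machines of \cite{BLT} and the equivalences between the definitions of randomness are then not needed either.

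\subsection{Related work in the literature}

For constant $g$, our observation becomes the familiar fact that an integer-valued capital which never rises can fall only finitely often. Arguments of this kind underlie the bound of Downey and Hirschfeldt, and the theorem of Bienvenu, Stephan and Teutsch \cite{BST} that weakly 2-generic reals are integer-valued random. A related pigeonhole argument of Raskin, reported in \cite{Shen}, refutes a different bound on the oracle use. Barmpalias and Fang \cite[Section 3]{BF} play a single strategy, depending only on $g$, against all granular opponents. This is close in spirit to our argument, although their conclusion concerns the savings of the opponent.

Theorem \ref{main} is sharp for all computable $g$. Indeed, a coding theorem of Barmpalias and Lewis-Pye, in the form given in \cite[Theorem 2]{Shen}, achieves redundancy $g$ for every real whenever $g$ is computable and $\sum_n 2^{-g(n)}<1$. If the sum is merely finite, apply this to $g+c$ for a large constant $c$ and move the first $c$ bits of the oracle into the program. We do not use this fact.

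\section{Restricted wagers and the weight of a string}

\subsection{Randomness and oracle computations}

We write $X\restr_n$ for the first $n$ bits of $X$, and $\mu$ for the uniform measure. For a set $U$ of strings, $\mu(U)$ is the measure of the class of reals with a prefix in $U$. A \emph{\ml test} is a uniformly c.e.\ sequence $(U_j)$ of sets of strings with $\mu(U_j)\leq 2^{-j}$. A real is \emph{\ml random} unless, for some such test, it has a prefix in every $U_j$.

An oracle machine $\Phi$ prints its output bit by bit, and $\Phi^Y$ denotes its finite or infinite output on oracle $Y$. We say that $Y$ \emph{computes $X$ with redundancy $g$} if $\Phi^Y=X$ for some $\Phi$ which, on this oracle and for each $n$, queries only $Y\restr_{n+g(n)}$ before printing its $n$th bit. When $g$ is computable we may assume, as in \cite{BLT}, that $\Phi$ obeys this bound on all oracles: we make it loop forever instead of printing a bit that would violate the bound. We then say that $\Phi$ \emph{has redundancy $g$}.

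\subsection{Two lemmas on weights}

Fix any function $g:\Nat\to\Nat$. A \emph{supermartingale} is a nonnegative function $M$ on strings with $M(\sigma0)+M(\sigma1)\leq 2M(\sigma)$ for all $\sigma$.

\begin{defi}[Granularity and weight]
A supermartingale $M$ is $g$-granular if $M(\sigma0)-M(\sigma1)$ is always an integer multiple of $2^{-g(|\sigma|+1)}$. The weight of a string is
\[
W(x_1x_2\cdots x_n)=\sum_{i=1}^n x_i\,2^{-g(i)}.
\]
\end{defi}

\begin{lem}[Paying for each one]\label{pay}
If $M$ is a $g$-granular supermartingale, then each string $\sigma$ has a one-bit extension $\sigma'$ such that
\[
2M(\sigma')+W(\sigma')\leq 2M(\sigma)+W(\sigma).
\]
\end{lem}

\begin{proof}
If $M(\sigma0)\leq M(\sigma1)$ then $M(\sigma0)\leq M(\sigma)$, and we take $\sigma'=\sigma0$. Otherwise granularity gives $2M(\sigma1)+2^{-g(|\sigma|+1)}\leq M(\sigma1)+M(\sigma0)\leq 2M(\sigma)$, and we take $\sigma'=\sigma1$.
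\end{proof}

\begin{lem}[Light strings are rare]\label{rare}
If $\sum_i 2^{-g(i)}=\infty$ then, for each $k$, the fraction of strings of length $n$ which have weight at most $k$ tends to $0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $s=\sum_{i=1}^n 2^{-g(i)}$. The weight of a uniformly chosen string of length $n$ has mean $s/2$ and variance $\frac14\sum_{i=1}^n 4^{-g(i)}\leq s/4$. Once $s>2k$, Chebyshev's inequality bounds the fraction by $s/(s-2k)^2$, which tends to $0$.
\end{proof}

\section{Lower bounds on the redundancy}

\subsection{Proof of Theorem \ref{main}}\label{mainsec}

Let $g$ be computable with $\sum_n 2^{-g(n)}=\infty$, and let $\Phi$ have redundancy $g$. We must show that if $\Phi^Y$ is a weakly 2-generic real, then $Y$ is not random.

A \emph{code} for a string $\sigma$ of length $n$ is an oracle string of length $n+g(n)$ on which the first $n$ bits printed by $\Phi$ are $\sigma$. The codes for $\sigma$ can be enumerated, uniformly in $\sigma$. Put
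\[
M(\sigma)=2^{-g(n)}\cdot(\text{the number of codes for }\sigma)
=2^{n}\cdot\mu\{Y:\Phi^Y\text{ begins with }\sigma\}.
\]
The last expression shows that $M$ is a supermartingale, as the events for $\sigma0$ and $\sigma1$ are disjoint parts of the event for $\sigma$. The middle one shows that $M$ is $g$-granular.

\textbf{The test.}
Let $n_0=0$. For $k>0$ let $n_k$ be the least $n>n_{k-1}$ such that at most $4^{-k}2^n$ strings of length $n$ have weight at most $k$. This number exists by Lemma \ref{rare}, and it is computable from $k$. For each $\sigma$ of length $n_k$ with $W(\sigma)\leq k$, enumerate the codes for $\sigma$ into a set $V_k$, stopping if $k\,2^{g(n_k)}$ of them have appeared. Then
\[
\mu(V_k)\ \leq\ 4^{-k}2^{n_k}\cdot k\,2^{g(n_k)}\cdot 2^{-n_k-g(n_k)}\ =\ k\,4^{-k}\ \leq\ 2^{-k},
\]
so the sets $U_j=\bigcup_{k>j}V_k$ form a \ml test.

\textbf{The dense sets.}
Let
\[
D_k=\{\sigma:\ |\sigma|=n_k\ \text{ and }\ 2M(\sigma)+W(\sigma)\leq k\}.
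\]
A string in $D_k$ has weight at most $k$ and has at most $k\,2^{g(n_k)}$ codes, so \emph{all} of its codes enter $V_k$. Thus if $\Phi^Y$ has a prefix in $D_k$, then $Y$ has a prefix in $V_k$. Consequently:
\begin{equation}\label{key}
\text{if $\Phi^Y$ has a prefix in $D_k$ for infinitely many $k$, then $Y$ is not random.}
\end{equation}
On the other hand $n_k\geq k$, so repeated application of Lemma \ref{pay} shows that
\begin{equation}\label{dense}
\text{each string $\rho$ has an extension in $D_k$ whenever $k\geq\max\{|\rho|,\ 2M(\rho)+W(\rho)\}$.}
\end{equation}
The sets $D_k$ are uniformly co-c.e., since the codes can be enumerated. Hence for each $j$ the set $\bigcup_{k>j}D_k$ is $\Sigma^0_2$, and by \eqref{dense} it is dense. A weakly 2-generic real has a prefix in each of these sets, so by \eqref{key} it is not $\Phi^Y$ for any random $Y$.

Finally, the class of weakly 2-generic reals is a countable intersection of dense open sets. It is therefore comeager and, by Baire's theorem, nonempty. \qed

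\subsection{Proof of Theorem \ref{eff}}\label{effsec}

It remains to meet the same sets $D_k$ with a real computable from $A$. As in \cite{BLT}, we use the standard method of bounding searches by an $A$-computable function. Say that $A$ \emph{escapes} a function $p$ if some $h\leq_T A$ satisfies $h(s)\geq p(s)$ for infinitely many $s$; we may take $h$ to be nondecreasing. If $A$ is generalized non-low$_2$, meaning that $A''\not\leq_T(A\oplus\emptyset')'$, then $A$ escapes every $p\leq_T\emptyset'$ \cite{JP}. By definition, $A$ is array noncomputable if it escapes every $p$ which is computable from $\emptyset'$ with computably bounded use \cite{DJS}.

\textbf{Requirements.}
For (a), list effectively all pairs $(\Phi_e,g_e)$ of an oracle machine and a partial computable function, with each pair occurring infinitely often. Impose redundancy $g_e$ on $\Phi_e$, and define $n^e_k$ and $D^e_k$ as in Section \ref{mainsec}, waiting for $g_e(0),\dots,g_e(n)$ to converge before considering length $n$. Then $n^e_k$ is a partial computable function of $e,k$, and $D^e_k$ is defined whenever $n^e_k$ is. Call $e$ \emph{total} if $n^e_k$ is defined for all $k$. This includes every $e$ for which $g_e$ is total and $\sum_n 2^{-g_e(n)}=\infty$. By \eqref{key} and the repetitions in the list, it suffices to meet the requirements
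\[
\mathcal{R}_e:\quad\text{if $e$ is total, then $X$ has a prefix in $D^e_k$ for some $k>e$.}
\]
Let $r(s)=2^{s+1}+s$. We always have $M(\rho)\leq 2^{|\rho|}$ and $W(\rho)\leq|\rho|$. So by \eqref{dense}, if $e$ is total then every string of length $s$ has an extension in $D^e_{r(s)}$.

Let $D^e_k[t]$ be empty if the computation of $n^e_k$ has not halted within $t$ steps. Otherwise let it consist of the strings of length $n^e_k$ which have not been enumerated into the complement of $D^e_k$ within $t$ steps. Let $p(s)$ be the least $t$ such that, for all $e,k\leq r(s)$ with $n^e_k$ defined, the computation of $n^e_k$ halts within $t$ steps and $D^e_k[t]=D^e_k$. Then $p\leq_T\emptyset'$. Fix a nondecreasing $h\leq_T A$ such that $h(s)\geq p(s)$ infinitely often.

\textbf{Construction.}
At stage $s$ we are given $X\restr_s$. The \emph{target} of $e\leq s$, if it exists, is the least string in
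\[
\bigcup_{e<k\leq r(s)}D^e_k[h(s)]
\]
which is a prefix or an extension of $X\restr_s$. Here strings are ordered by length, with ties broken lexicographically. Say that $e$ \emph{requires attention} if it has a target longer than $s$. Copy the next bit of $X$ from the target of the least such $e$, or append 0 if there is none. Clearly $X\leq_T A$.

\textbf{Verification.}
We show by induction that each $e$ requires attention only finitely often and that $\mathcal{R}_e$ is met. If $e$ is not total, its targets have bounded length and both claims are immediate. If $e$ is total, choose $s\geq e$ with $h(s)\geq p(s)$, so large that no smaller index requires attention from stage $s$ on. Since $X\restr_s$ has an extension in $D^e_{r(s)}$, the index $e$ has a target $\sigma$ at stage $s$, and $\sigma\in D^e_k$ for some $k>e$. At later stages the approximations to $D^e_k$ for $k\leq r(s)$ do not change, and those for $k>r(s)$ contain only strings longer than $\sigma$. So $\sigma$ remains the target of $e$ as long as $X$ does not deviate from it. But the construction copies $\sigma$ until length $|\sigma|$ is reached. Hence $\sigma$ is a prefix of $X$, and $e$ never requires attention from stage $\max\{s,|\sigma|\}$ on. This proves (a).

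For (b), use the same argument with $g_e=g$ for all $e$. Now $n^e_k=n_k$ is total and computable. To compute $p(s)$ it is enough to ask $\emptyset'$ whether $\sigma\in D^e_k$, for each $e,k\leq r(s)$ and each $\sigma$ of length $n_k$. These queries are computably bounded, so an array noncomputable $A$ escapes $p$. \qed

\section{Conclusions}

The lower bound of Barmpalias, Lewis-Pye and Teutsch follows from two elementary facts: a string can always be extended without increasing $2M+W$, and few long strings have small weight. The first holds for every $g$ and requires no effectivity from $M$. The second concerns $g$ alone, and is the only place where the divergence of $\sum_n 2^{-g(n)}$ is used. Monotonicity of $g$ plays no role, because granularity is applied only to two strings of the same length.

\end{document}
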